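# Exact Phase Boundaries and a Criterion for Reentrance in Mixed S and D Wave Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weak coupling limit of the orthorhombic tight binding model in which O'Donovan and Carbotte found numerically a complex mixture of $s$ and $d$ waves. For second neighbour hopping $0\le B\le0.45$, the mixture occurs in exactly two windows of filling. We obtain its zero temperature boundary and the critical distortion that destroys it, and show that with any nonzero distortion the relative phase turns back before reaching $\pi/2$. We then prove a result for arbitrary Fermi surfaces and any two pairing channels: if the basis functions lie on the boundary of a centrally symmetric convex set, a complex gap never becomes real again on cooling. When three Fermi surface points violate this convexity, it can. The window below half filling obeys the condition and has at most one transition below $T_c$. For $B>0$, the window above half filling contains the sequence normal, $d$, $s+id$, $s$.

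&nbsp;

Several experiments suggest that a superconducting gap can change its structure well below $T_c$. In the photoemission data of Ma *et al.* [1] on $\rm Bi_2Sr_2CaCu_2O_8$, the gap along the zone diagonal opens at a lower temperature than the gap along the axes. Muon experiments on stressed $\rm Sr_2RuO_4$ indicate a separate transition that breaks time reversal [2], although no second anomaly is resolved in the specific heat [3]. O'Donovan and Carbotte [4] showed that a nearest neighbour attraction in a slightly orthorhombic band can produce such a transition. For one set of parameters they found three regions of filling. In the middle one the gap is complex, with a relative phase that runs from $0$ to $\pi$ and sets in at a second critical temperature. Analytic results on such states, which go back to Kotliar [5], are available for an undistorted circular Fermi surface at zero temperature [6] and in the Ginzburg-Landau regime [7,8]. The lattice phase diagrams at general temperature have been obtained numerically [9,10].

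In this paper we derive the phase diagram of the model of Ref. [4] at weak coupling and small distortion, for all temperatures and for second neighbour hopping up to the value used there. At zero temperature the three regions are proved to exist below an explicit critical distortion, and they recur above half filling. The phase does not advance to $\pi$ in this regime. It returns to its starting value, as Talkachov and Babaev [10] observed numerically without second neighbour hopping. Our main result concerns the temperature dependence. We give a geometric condition, independent of the coupling constants and the density of states, under which broken time reversal is never restored on cooling. We know of no earlier criterion of this kind. In the lattice model the sign of the second neighbour hopping decides the outcome. The temperature independent boundary of the $s$ phase noted in Ref. [11] is the marginal case.

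We measure energies in units of $2t$, with $t$ the nearest neighbour hopping, and write $x=\cos k_x$, $y=\cos k_y$, $s=(x+y)/2$, $d=(x-y)/2$ and $c=2B$. The dispersion is

$$\varepsilon_{\bf k}=m-x-(1+\delta)y+cxy,\tag{1}$$

where $\delta$ is the distortion and $-m$ the chemical potential. With $\int$ denoting the Brillouin zone average, the filling is

$$n=\int(1-2\varepsilon w),\qquad w=\frac{\tanh(E/2T)}{2E},\qquad E^2=\varepsilon^2+|\Delta_{\bf k}|^2.\tag{2}$$

As in Ref. [4], we consider uniform singlet states in mean field theory. The singlet part of the potential $2g\cos(k_x-k_x')+2g\cos(k_y-k_y')$ is $4g(ss'+dd')$, so $\Delta_{\bf k}=\Delta_ss+\Delta_dd$. Let $\phi$ be the relative phase, and put $\eta=(s,d)^T$, $z=(\Delta_s,\Delta_d)^T$ and $\rho={\rm Re}\,zz^\dagger$. Then

$$|\Delta_{\bf k}|^2=\eta^T\rho\,\eta,\qquad \rho_{sd}=|\Delta_s\Delta_d|\cos\phi,\qquad \det\rho=|\Delta_s\Delta_d\sin\phi|^2 .$$

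Every positive semidefinite $\rho$ occurs, and it fixes $z$ up to an overall phase and time reversal. The normal, real and complex states are those in which $\rho$ has rank 0, 1 and 2. The grand potential, up to a constant, and its gradient are

$$\Omega=\frac{{\rm tr}\,\rho}{4g}-\int2T\ln\Big(2\cosh\frac E{2T}\Big),\qquad K=\frac{\partial\Omega}{\partial\rho}=\frac1{4g}-\int\eta\eta^Tw.\tag{3}$$

Since $w$ decreases with $E^2$, $\Omega$ is strictly convex in $\rho$. Its minimum is unique, varies continuously with the parameters, and is characterized by

$$K\rho=0,\qquad K\ge0.\tag{4}$$

The first condition is the BCS gap equation, and in a complex state it reads $K=0$. We use this convexity only as a tool. A positivity test of the same type appears in Ref. [12], and convexity was used at the Ginzburg-Landau level in Ref. [8].

We now take the limit $g\to0$. Throughout, the filling is kept away from the band edges and the van Hove point, and $|\delta|$ is below a small constant independent of $g$. Let $[f]$ be the zone average of $f$ times the Dirac function of $\varepsilon$, and let $M=[\eta\eta^T]$. In a superconducting state the gap equation gives $\Lambda\equiv\max(T,|z|)=O(g)$. Integration over $\varepsilon$ then yields

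$$\int\eta\eta^Tw=C-[\eta\eta^Th_T(|\Delta|^2)]+o(1),\tag{5}$$

$$h_T(u)=\ln(\pi Te^{-\gamma_E})+2\pi T\sum_{\omega=\pi T,3\pi T,\dots}\Big(\frac1\omega-\frac1{\sqrt{\omega^2+u}}\Big),\qquad h_0(u)=\tfrac12\ln u.\tag{6}$$

Here $\gamma_E$ is Euler's constant, and $C(m,\delta)$ is continuous and diagonal at $\delta=0$. To check the error term, note that $\eta\eta^T$ and the Jacobian vary by $O(\varepsilon)$ off the Fermi surface. This variation contributes only to $C$, because $\varepsilon w$ is bounded and tends to $\frac12{\rm sgn}\,\varepsilon$. The variation of $\Delta$ changes $w$ by a relative amount $O(|z|)$.

The right side of Eq. (5) is $M\ln(1/\Lambda)+O(1)$, so $K=0$ requires the traceless part of $M$ to be $O(g)$. Let a prime on a band quantity denote $\partial_m$. Since $\partial_\delta[f]=-[yf]'$, we have at $\delta=0$

$$M_{ss}-M_{dd}=I\equiv[xy],\qquad M_{sd}=0,\qquad \partial_\delta M_{sd}=J',\qquad J\equiv[sd^2].$$

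We show below that $I'J'\ne0$ at each zero $m_*$ of $I$. A complex gap is therefore confined to windows in which $m-m_*$ and $\delta$ are $O(g)$.

At $(m_*,0)$ the matrix $M$ is $M_0$ times the identity. Put $\lambda=4gM_0$ and $\langle f\rangle=[f]/M_0$, evaluated at this point. We hold $(m-m_*)/g$ and $\delta/g$ fixed, and measure $T$ and $z$ in units of $e^{-1/\lambda}$. After division by $M_0$, the gradient tends to

$$K=A+\langle\eta\eta^Th_T(\eta^T\rho\,\eta)\rangle,\tag{7}$$

where $A$ is symmetric and independent of $T$. Its trace only sets the energy scale. Its other components are

$$\alpha\equiv A_{ss}-A_{dd}=\alpha_0-\frac{I'\,(m-m_*)}{\lambda M_0},\qquad \beta\equiv A_{sd}=-\frac{J'\delta}{\lambda M_0},\tag{8}$$

with $\alpha_0$ independent of $m$. Pairing and temperature change $n$ by $O(\Lambda)$, which is exponentially small, so fixing $n$ is equivalent to fixing $m$.

Our three results are exact statements about Eqs. (4) and (7). The convex functionals converge locally uniformly, and hence so do their minima. A point at which the limit has $\det\rho>0$ is thus complex for all small $g$, and a point at which it has $\rho\ne0$ and $K\neq0$ is real for all small $g$.

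We begin with the dependence on filling at zero temperature.

*Result 1. For $0\le B\le0.45$, $I$ has exactly two zeros, one on each side of half filling, and $I'J'\neq0$ at both. In each window the gap at $T=0$ is complex precisely when $(\alpha,\beta)$ lies inside the closed curve*

$$\alpha(\zeta)=\langle(d^2-s^2)\ln|d-\zeta s|\rangle,\qquad \beta(\zeta)=-\langle sd\ln|d-\zeta s|\rangle,\qquad-\infty\le\zeta\le\infty.\tag{9}$$

*The fillings with a complex gap form a single interval if*

$$|\delta|<\delta_c=\frac{4gM_0^2}{|J'|}\max_\zeta\beta(\zeta),\tag{10}$$

*and there are none otherwise. For $\delta\ne0$, $\cos\phi$ keeps one sign across the window, at every temperature below $T_c$.*

A shift of $\bf k$ by $(\pi,\pi)$ maps $(m,c,n)$ to $(-m,-c,2-n)$ without changing $\rho$. It is therefore enough to treat Fermi surfaces closed around the zone centre, $c<m<2-c$, for $|c|\le0.9$. Negative $c$ will describe the upper window.

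At $\delta=0$ put $p=xy=s^2-d^2$, $q=\sqrt{1-cm}$ and $X=m/(1+q)$, so that $q=1-cX$. On the Fermi surface $s=(m+cp)/2$. The variable $p$ runs from $p_0=(m-1)/(1-c)$ on the axes to $p_1=X^2$ on the diagonals, over a length $\ell=(1-X)^2/(1-c)$. Up to a factor independent of $m$, the Fermi surface measure is

$$\frac{dp}{\sqrt{(p_1-p)(p-p_0)\,UR}},\qquad U=(1+q)^2-c^2p,\qquad R=1+m+(1+c)p.\tag{11}$$

This follows from $4d^2=(p_1-p)U$, $(1-x)(1-y)=(1-c)(p-p_0)$ and $(1+x)(1+y)=R$. Evaluation at $p_1$ shows that $U\ge4q$ and $R\le(1+X)^2$. The density of states is the familiar elliptic integral

$$N=[1]=\frac2{\pi^2}\int_0^{\pi/2}\frac{d\theta}{\sqrt{4(1-cm)\cos^2\theta+(m-c)^2\sin^2\theta}}.$$

Hence $I'=\partial_cN>0$ for $m>\max(0,c)$. Also $I>0$ for $m\ge1$, where $p_0\geq0$. It remains to find where $I$ is negative.

For $c\ge0$ let $\gamma=\sqrt{2(1-c)}$. At $X=1/(1+\gamma)$ we have $p_0=-p_1$, $X<0.70$ and $q>0.37$. Then $\partial_p(UR)\ge4q(1+c)-c^2(1+X)^2>0$. The measure (11) favours negative $p$, and $I<0$.

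For $c<0$ take any $X\le1/3$. The decreasing factor $R^{-1/2}$ can only lower the mean of $p$, while $U^{-1/2}$ varies by the factor $F=(1+c^2\ell/4q)^{1/2}$. Thus $I<0$ whenever $-p_0/p_1=\ell/X^2-1$ exceeds $F$. For $0\le X\le1/3$ we have $-p_0/p_1>1.1>F$. For $X<0$, the condition $m>c$ gives $X>-0.63$ and $q>0.43$, so $-p_0/p_1>2>F$.

There is consequently one zero for each $c$. At it,

$$\tfrac23<m<1,\qquad X>\tfrac13,\qquad\text{and for }c\ge0:\quad X>\frac1{1+\gamma},\quad 0<-p_0<\frac1{(1+\gamma)^2}<0.48.\tag{12}$$

Moreover $s$ lies between $X$ and $(1+p_0)/2$. It is positive on the whole Fermi surface, which implies $n<1$.

Next we show that $J'<0$ at this zero. With $p=p_0+\ell\sigma$, Eq. (11) gives

$$(M_{dd},\,J)\propto\ell\int_0^1(1,\,s)\sqrt{\frac UR}\sqrt{\frac{1-\sigma}\sigma}\,d\sigma .$$

At fixed $\sigma$ we have $\ell'/\ell=-1/(q(1-X))$ and $p'\ge X/q$, whence $R'/R\ge1/(q(1+X))$. For $c\ge0$, $U'\le0$. For $c<0$, $U'/U\le|c|/(2q^2)$ with $q>1$. In both cases $U/R$ decreases with $m$, so

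$$\frac{M_{dd}'}{M_{dd}}\le-\frac1{q(1-X)}.\tag{13}$$

For $c\le0$ we also have $s\ge X$ and $s'/s\le1/(2qX)$. Then $qJ'/J\le1/(2X)-1/(1-X)<0$ by Eq. (12).

For $c>0$ we use the fact that the Poisson bracket of $\varepsilon$ with $\sin k_x\sin k_y$ integrates to zero on the Fermi surface. Multiplying it by $c$ and using $\varepsilon=0$ gives, with $t_y=1+\delta$,

$$(1-c^2)[x^2]-(t_y^2-c^2)[y^2]=(m-ct_y)[x]-(mt_y-c)[y].$$

We differentiate in $\delta$ at $(m_*,0)$, where $[y^2]=2M_0$, $[x]=[y]=mN/2$ and $4M_0=m^2N+c^2[p^2]$. The result is

$$\frac{2(1-c^2)J'}{M_0}=2-\frac{m(m+c)}{m^2+c^2[p^2]/N}+(m-c)\frac{M_{dd}'}{M_0}.\tag{14}$$

Since $p$ has zero mean, $[p^2]/N\le\ell^2/4$. The ratio $\ell/2m$ decreases with $m$, and $(m-c)/(q(1-X))$ increases. At $X=1/(1+\gamma)$ they equal $1/(2+2\gamma-c)<\sqrt{0.252}$ and $\gamma$ respectively. By Eqs. (12) and (13), the right side of Eq. (14) is therefore less than

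$$2-\frac{1+c}{1+0.252c^2}-\sqrt{2(1-c)}.$$

This is convex on $0\le c\le0.9$ and negative at both ends, so again $J'<0$.

We can now construct the phase diagram. At $T=0$ the equation $K=0$ reads $A=-\langle\eta\eta^T\ln|\Delta|\rangle$. Rescaling $\rho$ changes only the trace, so this defines a continuous map from the disk $\{\rho\ge0,\ {\rm tr}\,\rho=1\}$ to the $(\alpha,\beta)$ plane. The map is one to one because the solution of Eq. (4) is unique. The edge of the disk consists of the real gaps $\Delta\propto d-\zeta s$, and its image is the Jordan curve (9). The complex states fill the interior of this curve.

To count the regions met at fixed $\delta$, we show that the odd function $\beta(\zeta)$ first rises and then falls on $0<\zeta<\infty$. Put $\tau=d^2/s^2$. By the symmetry $d\to-d$, its derivative is the principal value

$$\frac{d\beta}{d\zeta}={\rm P}\Big\langle\frac{d^2}{\tau-\zeta^2}\Big\rangle.\tag{15}$$

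Let $Q=m/s-1$, which is positive by Eq. (12). We have $Q^2=q^2+cm\tau$ and $dp/d\tau=-m^2/(Q(1+Q)^2)$. Thus $\tau$ increases from $0$ on the diagonal to a value $\tau_0$ on the axis, where $Q=Q_0$. The measure (11), multiplied by $d^2$, becomes proportional to

$$\frac{d\tau}{f(\tau)\sqrt{\tau(\tau_0-\tau)}},\qquad f=\frac{Q(1+Q)^{5/2}R^{1/2}}{\tau\,(Q+Q_0)^{1/2}}.$$

For $\zeta^2>\tau_0$ the derivative (15) is negative. For $\zeta^2<\tau_0$ the principal value would vanish if $f$ were constant, so with a positive constant of proportionality

$$f(\zeta^2)\frac{d\beta}{d\zeta}\propto-\int_0^{\tau_0}\frac{f(\tau)-f(\zeta^2)}{\tau-\zeta^2}\,\frac{d\tau}{f(\tau)\sqrt{\tau(\tau_0-\tau)}}.\tag{16}$$

This is positive if $f$ is decreasing, and it decreases with $\zeta$ if $f$ is strictly convex. Either property is enough.

For $c\le0$, neither $Q$ nor $R$ increases with $\tau$, so $f$ is decreasing. For $c>0$ write $c(1+Q)R=L\equiv m+c+2cm-(m-c)Q$, and define

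$$a=\frac Q{1+Q},\qquad b=\frac Q{Q+Q_0},\qquad e=\frac{Q^2}{Q^2-q^2},\qquad j=\frac{(m-c)Q}L .$$

Direct differentiation gives

$$Q\frac{d\ln f}{dQ}=1+2a-\frac b2-2e-\frac j2,\tag{17}$$

$$4Q^4\frac{d^2\ln f}{d(Q^2)^2}=4e^2-2-2a(1+a)+\frac{b(1+b)}2+\frac{j(1-j)}2.\tag{18}$$

We also have $Q_0=1+2c|p_0|/(1-|p_0|)$ and $q^2=(1-c)(1+c|p_0|)\ge0.1$.

If $c\le1/2$, Eq. (12) gives $Q_0<4/3$. Then $2a-1<b/2$, so Eq. (17) is negative and $f$ is decreasing.

If $c>1/2$, then $Q_0<8/3$ and $j\le(m+c-2cm)/(4cm)<1$. Equation (18) is then at least

$$\Xi=2+\frac{8q^2}{Q^2}-2a(1+a)+\frac{b(1+b)}2 .$$

This is positive for $Q\le1$. It decreases for $1\le Q\le Q_0$, since $Q\,d/dQ$ of its last two terms is at most $-0.9+0.25$. We need only check $Q=Q_0$, where $b=1/2$. For $Q_0\le5/2$, $\Xi>2.375+0.128-2.449>0$. For $5/2<Q_0<8/3$ we have $c|p_0|>0.39$ and $q^2>0.139$, so $\Xi>2.375+0.156-2.513>0$. Thus $\ln f$, and with it $f$, is strictly convex in $\tau$.

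Since $\beta(0)=\beta(\infty)=0$, a line of constant $\beta$ with $|\beta|<\max\beta(\zeta)$ crosses the curve (9) exactly twice. This gives the three regions and Eq. (10). Finally, the nonlinear part of the limiting free energy is even in $\rho_{sd}$, and the only odd term is $2\beta\rho_{sd}$. The minimum therefore has $\beta\rho_{sd}\le0$ at any temperature. For $\beta\neq0$ equality is impossible, because $\rho_{sd}=0$ gives $K_{sd}=\beta$, contrary to $K\rho=0$. This completes the derivation of Result 1.

The same construction can be checked on a circular Fermi surface with $s=1$ and $d=\sqrt2\cos2\theta$. The interior of the curve (9) is then $-\beta^2/4<\alpha<(1-\beta^2)/2$. At $\beta=0$ this is the interval $0<\alpha<1/2$ of Musaelian *et al.* [6].

The advance of $\phi$ to $\pi$ in Ref. [4] was found at $g=0.75t$ and $\delta=0.1$, with an open Fermi surface. These parameters lie outside our limit, but an identity valid at any coupling shows what such an advance requires. Write $\varepsilon=\varepsilon_e+\delta\,d$, with $\varepsilon_e$ even under $x\leftrightarrow y$. The odd part of $E^2$ is $2d(\delta\,\varepsilon_e+\rho_{sd}s)$, and symmetrizing $K_{sd}=0$ in Eq. (3) gives

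$$|\Delta_s\Delta_d|\cos\phi\int s^2d^2W=-\delta\int\varepsilon_e\,s\,d^2W.\tag{19}$$

Here $W>0$ is minus the difference quotient of $w$ with respect to $E^2$, taken between $\bf k$ and its mirror image. The phase can cross $\pi/2$ only where the particle-hole asymmetry on the right changes sign.

We turn to the temperature dependence. Equation (7) is the usual weak coupling equation for any two pairing channels, and the next result does not refer to the lattice model. Let $\langle\cdot\rangle$ be any positive Fermi surface average, in any dimension and with any number of sheets. Let $\eta=(\eta_1,\eta_2)^T$ be bounded and real, with $\eta_1^2$, $\eta_1\eta_2$ and $\eta_2^2$ linearly independent.

*Result 2. Suppose there is a seminorm on the plane such that*

$$\|\eta_{\bf k}\|=1\quad\text{on the whole Fermi surface.}\tag{20}$$

*Then, for every symmetric $A$, a gap that is complex at one temperature is complex at all lower positive temperatures, and $\sqrt{\det\rho}/T$ increases strictly on cooling.*

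Condition (20) says that the points $\pm\eta_{\bf k}$ lie on the boundary of a centrally symmetric convex set. It holds for an isotropic $s$ wave combined with any second function on any Fermi surface. It also holds for $(\cos2\theta,\sin2\theta)$ on a circle, and for $(k_x,k_y)$ on any convex centrosymmetric Fermi line.

The proof rests on the function $\psi(r)=r^2/h_1'(r^{-2})$, where $r$ stands for $T/|\Delta|$ and primes now denote ordinary derivatives. With $v=1/(\pi r)$, it is given by the two standard forms of the superfluid fraction [13]:

$$\frac2\psi=2vP(v)=1-Y,\qquad P=\sum_{l=1,3,\dots}\frac v{(l^2+v^2)^{3/2}},\qquad Y=\int_1^\infty\frac{\theta\,{\rm sech}^2\theta}{\sqrt{u^2-1}}\,du,\quad\theta=\frac u{2r}.$$

We claim that for $r>0$

$$\psi>2,\qquad\psi''>0,\qquad0<r\psi'\le2\psi.\tag{21}$$

The first inequality follows from $Y>0$, and the last from the decrease of $h_1'$. Since $\psi'(0)=0$, only convexity remains. It is equivalent to $2P'^2>PP''$, and it also follows if $Y$ is strictly convex in $r$. There are three ranges.

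(i) For $v^2\le3/2$, $P$ is concave, because its terms have second derivatives $3v(2v^2-3l^2)(l^2+v^2)^{-7/2}$.

(ii) For $3/2\le v^2\le2$, we have $P<1/(2v)<0.41$. Only the first term of $P''$ can be positive, and it is below $0.091$. Also $-P'\ge3^{-3/2}-\sum_{l=3,5,\dots}l^{-3}>0.14$. Hence $2P'^2>0.039>PP''$.

(iii) For $v^2\ge2$, we have $\theta>2.2$ throughout the integral for $Y$. The integrand is convex in $r$ when $\theta^2{\rm sech}^2\theta$ is convex in $\theta$, that is, when $1-4\theta\tanh\theta+\theta^2(3\tanh^2\theta-1)>0$. This holds because $3\tanh^2\theta-1>1.85$.

Now put $\hat\rho=\rho/T^2$ and let a dot denote $-T\,d/dT$. In the complex phase $K=0$, and the solution is smooth because the Hessian of the free energy is positive definite. Using $h_T(u)=\ln T+h_1(u/T^2)$ and differentiating, we find

$$\Big\langle\eta\eta^T\Big(h_1'(\eta^T\hat\rho\,\eta)\;\eta^T\dot{\hat\rho}\,\eta-1\Big)\Big\rangle=0.\tag{22}$$

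At the given temperature, change the basis linearly so that $\hat\rho$ is the identity. This preserves condition (20). Write $\eta=\hat e/r$ with $\hat e=(\cos\chi,\sin\chi)^T$. Then $r=\|\hat e\|$ is defined for all $\chi$, and convexity of the seminorm means that $r''+r\ge0$ in the sense of distributions. Equation (22) states that

$$\hat e^T\dot{\hat\rho}\,\hat e=\kappa_0+\kappa_1\cos2\chi+\kappa_2\sin2\chi$$

is the least squares fit to $\Psi(\chi)=\psi(r(\chi))$, with the positive weight $|\eta|^4h_1'$. Since ${\rm tr}\,\dot{\hat\rho}=2\kappa_0$,

$$-T\frac d{dT}\ln\frac{\det\rho}{T^2}=2(\kappa_0-1).\tag{23}$$

We must show that $\kappa_0>1$. By Eq. (21),

$$\Psi''+4\Psi=\psi''r'^2+\psi'\,(r''+r)+4\psi-r\psi'>4.\tag{24}$$

By Cramer's rule and the Cauchy-Binet formula, a least squares fit with three parameters is an average, with nonnegative weights, of the exact interpolants through three points. This observation is due to Jacobi [14]. It is thus enough to prove $\kappa_0>1$ for the interpolant through any three distinct directions $\chi_i$.

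If the triangle with vertices $e^{2i\chi_i}$ contains the origin, $\kappa_0$ is a convex combination of the values $\Psi(\chi_i)\geq2$. Otherwise we may take $\chi_1<\chi_2<\chi_3<\chi_1+\pi/2$. Let $G$ be $\Psi$ minus the interpolant. If $\kappa_0\le1$, Eq. (24) gives $G''+4G>0$. On an interval shorter than $\pi/2$, the Dirichlet Green function of $d^2/d\chi^2+4$ is negative. Since $G$ vanishes at $\chi_1$ and $\chi_3$, it follows that $G(\chi_2)<0$, a contradiction.

Hence $\det\rho/T^2$ grows on cooling for as long as it is positive. By continuity it cannot return to zero at any $T>0$, which proves Result 2.

The convexity condition is sharp in the following sense. Suppose three Fermi surface points violate it, so that $\eta^{(3)}=a_1\eta^{(1)}+a_2\eta^{(2)}$, with no two of these vectors parallel and $|a_1|+|a_2|<1$. Then reentrance occurs for some density of states and some $A$.

To see this, place weights $\nu_i>0$ on the three points and choose $A=-\sum_i\nu_i\eta^{(i)}\eta^{(i)T}h_{T_i}(0)$. The equation $K=0$ then says that each $|\Delta_i|$ is the ordinary BCS gap with critical temperature $T_i$. Take $T_1=T_2$. Much as in frustrated three band models [15], a complex state exists exactly when a triangle inequality holds:

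$$\big||a_1|-|a_2|\big|<|\Delta_3/\Delta_1|<|a_1|+|a_2|.$$

Choose $|a_1|+|a_2|<T_3/T_1<1$. On cooling from $T_3$, the ratio of the BCS gaps goes from $0$ to $T_3/T_1$, so it enters this range and leaves it again. The gap is complex at an intermediate temperature and real, with $K\ne0$, at a lower one. Both properties survive when the three weights are smoothed into a positive density of states.

Returning to the lattice, we find that both kinds of behaviour occur in the same band.

*Result 3. Let $0\le B\le0.45$. In the window below half filling, if $(\alpha,\beta)$ is inside the curve (9), there is a single temperature $T^*\le T_c$ below which the gap is complex. When $T^*<T_c$, the quantity $|\Delta_s\Delta_d\sin\phi|$ sets in as $(T^*-T)^{1/2}$. For all other $(\alpha,\beta)$ the gap is real at every $T<T_c$.*

*In the window above half filling, $\alpha(\infty)>0$ when $B>0$. For $\delta=0$ and $0<\alpha<\alpha(\infty)$, cooling gives the sequence normal, $d$, $s+id$, $s$, with three continuous transitions. The return to a real gap persists for small $\delta/g$.*

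For the lower window we verify condition (20). At $c=0$ we may take $\|\eta\|=2|s|/m$. For $c>0$ the Fermi surface lies on the boundary of the convex set

$$S=\{(x,y):\ x,y<1/c,\ \ (1-cx)(1-cy)\ge q^2\},$$

which has the origin in its interior. The reflected points also belong to $S$, because $(1+cx)(1+cy)=q^2+4cs$ and $s>0$. The Fermi surface thus lies on the boundary of $S\cap(-S)$, and Result 2 applies.

If the gap is complex at some $T>0$, then $K=0$ down to $T=0$, so $(\alpha,\beta)$ is on or inside the curve (9). The same is true for all nearby $A$, so the point is strictly inside. The converse follows from continuity in $T$. No further transition occurs within the real phase, since the Hessian with respect to real $z$, $2K+4\langle\eta\eta^T\Delta^2h_T'\rangle$, is positive definite.

For the onset, note that $h_1(u)$ is analytic near $u=0$, so the solution of $K=0$ and Eq. (22) extend smoothly to $T^*$. There we choose the basis with $\hat\rho={\rm diag}(1,0)$ and put $\xi=\eta_2/\eta_1$. Then $\dot{\hat\rho}_{22}$ is the coefficient of $\xi^2$ in a quadratic least squares fit to the convex function $\psi(\|(1,\xi)\|)$. It is an average of second divided differences, and so is positive unless $|\Delta|$ is constant on the Fermi surface. In that exceptional case the same real gap shape solves $K=0$ at all lower temperatures, and there is no transition. Hence $\det\rho$ vanishes linearly at $T^*$. Below $T^*$ the Fermi surface has no gap nodes, because $\rho$ is positive definite and $s>0$.

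For the upper window take $c<0$ and $\beta=0$, so that $\rho_{sd}=0$ by symmetry and uniqueness. Along either pure solution of the gap equation, the ratio $D$ of its amplitude to $T$ rises monotonically from $0$ to $\infty$ on cooling. By Eq. (4), the pure $d$ solution is the equilibrium state exactly when $\alpha\ge\alpha_d(D)$, and the pure $s$ solution exactly when $\alpha\le\alpha_s(D)$, where

$$\alpha_d(D)=-\langle p\,h_1(D^2d^2)\rangle,\qquad\alpha_s(D)=-\langle p\,h_1(D^2s^2)\rangle.\tag{25}$$

For $c<0$ both $d^2$ and $s=(m+cp)/2$ decrease with $p$. Also $\langle p\rangle=0$, and $uh_1'(u)=1/\psi$ increases with $u$. Differentiating in $D$ therefore shows that both functions increase strictly, from $0$ to the values $\alpha(0)$ and $\alpha(\infty)$ of Eq. (9) respectively. Their limits obey $\alpha(0)-\alpha(\infty)=-\frac12\langle p\ln\tau\rangle>0$, since $\tau$ decreases with $p$.

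For $0<\alpha<\alpha(\infty)$, the $d$ state is thus stable from $T_c$ down to some $T^*>0$, and the $s$ state is stable below some $T^{**}>0$. Uniqueness forces $T^{**}<T^*$, and between the two the state can only be $s\pm id$. The conditions $\det\rho>0$ and $K\ne0$ are stable under a small change of $\beta$, which completes the proof.

In summary, the weak coupling limit of the nearest neighbour model has two windows of $s$ and $d$ wave mixing, each of width proportional to $g$. At zero temperature each contains one interval of complex gap, bounded by Eq. (9), which closes at the distortion given by Eq. (10). Below half filling, the second transition found by O'Donovan and Carbotte occurs once and is never undone, because the basis functions satisfy the convexity condition (20). The same condition excludes reentrance in any weak coupling model with two channels. Above half filling the second neighbour hopping bends the curve of basis functions the other way, and a $d$ wave superconductor can pass through a complex state and end as an $s$ wave. We have not classified the phases at intermediate coupling, nor included the triplet states that compete when the attraction is spin independent [9].

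---

[1] J. Ma, C. Quitmann, R. J. Kelley, H. Berger, G. Margaritondo and M. Onellion, Science **267**, 862 (1995).

[2] V. Grinenko *et al.*, Nat. Phys. **17**, 748 (2021).

[3] Y.-S. Li *et al.*, Proc. Natl. Acad. Sci. USA **118**, e2020492118 (2021).

[4] C. O'Donovan and J. P. Carbotte, arXiv:cond-mat/9502035.

[5] G. Kotliar, Phys. Rev. B **37**, 3664 (1988).

[6] K. A. Musaelian, J. Betouras, A. V. Chubukov and R. Joynt, Phys. Rev. B **53**, 3598 (1996).

[7] R. L. Frank and M. Lemm, Ann. Henri Poincaré **17**, 2285 (2016).

[8] A. C. Yuan, E. Berg and S. A. Kivelson, arXiv:2106.00935.

[9] J. Hutchinson and F. Marsiglio, arXiv:1902.08316.

[10] A. Talkachov and E. Babaev, arXiv:2509.19137.

[11] *Multiple correlation lengths and type-1.5 superconductivity in U(1) superconductors due to hidden competition between irreducible representations of nonlocal pairing*, arXiv:2511.11263.

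[12] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, Ann. Henri Poincaré **19**, 1507 (2018).

[13] K. Yosida, Phys. Rev. **110**, 769 (1958).

[14] C. G. J. Jacobi, J. Reine Angew. Math. **22**, 285 (1841).

[15] V. Stanev and Z. Tešanović, Phys. Rev. B **81**, 134522 (2010); S. Maiti and A. V. Chubukov, Phys. Rev. B **87**, 144511 (2013).
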